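\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{note}[lemma]{Note}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Erm}{\mathrm{E}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\UEA}{\mathbb{U}}
\newcommand{\IEA}{\mathbb{I}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ggm}{\mathfrak{g}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{Quasi-finiteness of current algebras\\ and\\ the Borcherds identity}
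\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Matsuo, Nagatomo and Tsuchiya that the current algebra of a $\Crm_2$-finite vertex operator algebra $V$ is quasi-finite. The key observation is that $\Crm_N(V)/\Crm_{N+1}(V)$ is a quotient of the tensor square of $V/\Crm_N(V)$. With it, the theorem comes down to three substitutions in the Borcherds identity. The resulting equivalence between exhaustive $V$-modules and modules over a finite-dimensional algebra is also proved in full, by means of the spectral idempotents of the Hamiltonian.
\end{abstract}

\section*{Introduction}

A large part of the representation theory of a vertex operator algebra $V$ reduces to that of a finite-dimensional algebra once $V$ satisfies \emph{Zhu's finiteness condition} $\dim V/\Crm_2(V)<\infty$ (\cite{Zhu}). Here $\Crm_N(V)$, for $N\geq2$, is the span of the products $u_{(-N)}v$.

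Matsuo, Nagatomo and Tsuchiya gave this principle a precise form in \cite{MNT}. They work with the \emph{current algebra} $\UU$ of $V$, that is, the universal enveloping algebra of Frenkel and Zhu \cite{FZ}. It is a graded algebra topologized by a sequence of left ideals $\I_n$, and it is called \emph{quasi-finite} if every homogeneous subspace $\Q_n(d)$ of every quotient $\Q_n=\UU/\I_n$ has finite dimension. Their main theorem states that Zhu's finiteness condition makes $\UU$ quasi-finite. They deduce that the category of exhaustive $V$-modules is equivalent to the category of left modules over an explicit finite-dimensional algebra $\UU_n$. Semisimplicity is not assumed, and $V$ may have vectors of negative weight.

\vskip2ex

The proof in \cite{MNT} filters $\UU$, covers the completed associated graded algebra by a universal Poisson algebra, and straightens the monomials of the latter. The spanning sets for modules in \cite{Bu}, \cite{Miy} and \cite{HS} are likewise obtained by straightening monomials.

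A second route comes from the higher Zhu algebras and bimodules of \cite{DLM} and \cite{DJ}, which are known to agree with the spaces $\Q_n(d)$ (\cite{He}, \cite{Han}). A higher Zhu algebra is easily bounded by $V/\Crm_N(V)$ for a suitable $N$; see \cite[Lemma 3.10]{WY} for a recent instance. The difficulty then lies in the theorem that Zhu's condition makes all the spaces $V/\Crm_N(V)$ finite-dimensional. Gaberdiel and Neitzke \cite{GN} proved this for $V$ of CFT type by means of a spanning set. Li \cite{Li} proved it in general by constructing a decreasing filtration of $V$, studying the associated vertex Poisson algebra, and comparing the filtration with the sequence $\Crm_N(V)$. For $V$ of CFT type there is also a recent argument of Gibney and Krashen \cite[Proposition 3.2]{GK}, which starts from finite strong generation and the finite-dimensionality of Zhu's algebra, and again uses spanning sets.

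\vskip2ex

Our aim is to give a proof, in the generality of \cite{MNT}, which needs no straightening of monomials, no associated graded algebra and no Poisson structure. We observe that the product $u_{(-N)}v$ induces a surjection
\[
  V/\Crm_N(V)\otimes V/\Crm_N(V)\longrightarrow \Crm_N(V)/\Crm_{N+1}(V).
\]
This takes two substitutions in the Borcherds identity, and it shows at once that finite codimension passes from $\Crm_N(V)$ to $\Crm_{N+1}(V)$. That the map is well defined in the second variable is a lemma of Li. The new point is that it is well defined in the first variable as well, so that his filtration can be dispensed with. A third substitution, familiar from the theory of Zhu algebras, gives
\[
  \dim \Q_n(d)\leq \dim V/\Crm_{2n+d+2}(V)\qquad(d\geq-n),
\]
and quasi-finiteness follows.

\vskip2ex

The paper has two parts. Part I treats an abstract algebra graded by Hamiltonian. In Section 1 we realize the spectral projections of the Hamiltonian as elements of the algebra and read off the denseness of the regular bimodule (Theorem \ref{dense}). In Section 2 we obtain the equivalence of categories from a single idempotent (Theorem \ref{equiv}). Part II treats vertex operator algebras. The surjection above is constructed in Section 3 and the inequality is proved in Section 4, which ends with the main theorem (Theorem \ref{main} and Corollary \ref{final}). The proof of quasi-finiteness proper occupies Subsections \ref{ss:square} and \ref{ss:bound}, and uses only the definitions from Part I.

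The four results just named recover Theorems 2.5.4, 3.3.4, 9.2.1 and Corollary 9.2.2 of \cite{MNT}, and no result of that paper is assumed. We do not revisit its discussion of coexhaustive modules and duality.

\part{Spectral idempotents of the Hamiltonian}

\section{Quasi-finite algebras}

This section recalls the setting of \cite{MNT} and constructs the spectral idempotents. Identities in the algebra will be checked by letting both sides act on modules.

\subsection{Preliminaries}

The ground field $\KK$ is algebraically closed of characteristic zero, algebras are associative and unital, and $\NN=\{0,1,2,\ldots\}$.

Let $A=\bigoplus_{d\in\ZZ}A(d)$ be a graded algebra with a linear topology on each $A(d)$ for which the products $A(d)\times A(d')\to A(d+d')$ are continuous. For $n\in\NN$, let $\I_n(d)$ be the closure of $\sum_{k>n}A(d+k)\cdot A(-k)$ in $A(d)$, and put
\[
  \I_n=\bigoplus_d\I_n(d),\qquad \Q_n=A/\I_n,\qquad \Q_n(d)=A(d)/\I_n(d).
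\]
The class of $1$ in $\Q_n$ is written $1_n$. Continuity of the products gives
\begin{equation}\label{ideals}
  A\cdot\I_n\subset\I_n,\qquad \I_m\cdot A(d)\subset\I_n\quad(m\geq n+d).
\end{equation}
Thus $\Q_n$ is a left $A$-module and $\Q_n(0)$ is an algebra. For $d<-n$ we have $A(d)\subset\I_n$, so $\Q_n(d)=0$.

\begin{definition}
The algebra $A$ is \emph{compatible degreewise complete} if, for each $d$, the space $A(d)$ is separated and complete and the $\I_n(d)$ are a basis of open neighborhoods of zero. Such an algebra is \emph{weakly quasi-finite} if all $\Q_n(0)$ are finite-dimensional, and \emph{quasi-finite} if all $\Q_n(d)$ are. A \emph{Hamiltonian} is an element $h$ with $A(d)=\{a\in A\mid[h,a]=da\}$ for all $d$. A left $A$-module is \emph{exhaustive} if each of its vectors is killed by some $\I_n$.
\end{definition}

Submodules, quotients and direct sums of exhaustive modules are exhaustive. For the remainder of Part I, $A$ is a weakly quasi-finite algebra with a Hamiltonian $h$.

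\begin{lemma}\label{faithful}
An element of $A$ which acts as zero on all exhaustive modules is zero.
\end{lemma}

\begin{proof}
The modules $\Q_n$ are exhaustive by (\ref{ideals}). An element killing every $1_n$ lies in $\bigcap_n\I_n=0$.
\end{proof}

\begin{lemma}\label{closed}
Let $w$ be a vector of an exhaustive module. If $A(-k)\cdot w=0$ for all $k>n$, then $\I_n\cdot w=0$.
\end{lemma}

\begin{proof}
The annihilator of $w$ in $A(d)$ is an open subspace, hence closed, and it contains $\sum_{k>n}A(d+k)\cdot A(-k)$.
\end{proof}

\subsection{Eigenvalues on exhaustive modules}\label{ss:spectrum}

Let $\varphi_n$ be the minimal polynomial of the image of $h$ in $\Q_n(0)$, and $\Omega_n$ its set of roots. Since $\varphi_n(h)\in\I_n$, an exhaustive module $M$ is the direct sum of the generalized eigenspaces $M[\lambda]$ of $h$. Since $h$ is a Hamiltonian,
\begin{equation}\label{shift}
  A(d)\cdot M[\lambda]\subset M[\lambda+d].
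\end{equation}
Let $\Gamma_0$ consist of the least element of $\Omega_0$ in each class modulo $\ZZ$ that meets $\Omega_0$, and put
\[
  \Gamma_n=\Gamma_0+\{0,1,\ldots,n\},\qquad\Gamma_\infty=\Gamma_0+\NN.
\]
Let $g$ be the greatest integer which is a difference of two elements of $\Omega_0$, with $g=0$ if $\Omega_0$ is empty. Then $\Omega_0\subset\Gamma_g$.

\begin{lemma}\label{spectrum}
Let $M$ be an exhaustive module.
\begin{enumerate}[\rm(1)]
\item If $M[\lambda]\ne0$, then $\lambda\in\Gamma_\infty$.
\item If $M\ne0$, then $M[\lambda]\ne0$ for some $\lambda\in\Gamma_g$.
\item If $\lambda\in\Gamma_n$, then $\I_n\cdot M[\lambda]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\ne w\in M[\lambda]$. As $M$ is exhaustive, there is a greatest $k\in\NN$ with $A(-k)\cdot w\ne0$. By Lemma \ref{closed}, this nonzero subspace of $M[\lambda-k]$ is killed by $\I_0$, hence by $\varphi_0(h)$. So $\lambda-k\in\Omega_0$, which proves (1) and (2).

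If $\lambda\in\Gamma_n$ and $k>n$, then $\lambda-k\notin\Gamma_\infty$, so $A(-k)\cdot M[\lambda]=0$ by (1). Lemma \ref{closed} now gives (3).
\end{proof}

\subsection{The idempotents and the regular bimodule}

\begin{lemma}\label{idempotent}
For each $\lambda\in\KK$ there is an element $e_\lambda\in A(0)$ which acts on every exhaustive module $M=\bigoplus_\mu M[\mu]$ as the projection onto $M[\lambda]$.
\end{lemma}

\begin{proof}
The Chinese remainder theorem for $\KK[x]/(\varphi_n)$ provides a polynomial $f_n$ such that $f_n(h)\cdot w$ is the $\lambda$-component of $w$ whenever $\varphi_n(h)\cdot w=0$, in particular whenever $\I_n\cdot w=0$. For $m\geq n$, both $f_m(h)\cdot1_n$ and $f_n(h)\cdot1_n$ are the $\lambda$-component of $1_n$, so $f_m(h)-f_n(h)\in\I_n(0)$. By completeness there is an $e_\lambda\in A(0)$ with $e_\lambda-f_n(h)\in\I_n(0)$ for all $n$, and it has the required property.
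\end{proof}

By Lemma \ref{faithful}, the $e_\lambda$ are orthogonal idempotents. By the same lemma, (\ref{shift}) and Lemma \ref{spectrum} translate into
\begin{equation}\label{rules}
\begin{gathered}
  a\cdot e_\mu=e_{\mu+d}\cdot a\quad(a\in A(d)),\\
  e_\mu=0\quad(\mu\notin\Gamma_\infty),\qquad
  \I_n\cdot e_\mu=0\quad(\mu\in\Gamma_n).
\end{gathered}
\end{equation}
The \emph{regular bimodule} of $A$ is the sum of the spaces
\[
  A[\lambda,\mu]=\{a\in A\mid(h-\lambda)^r\cdot a=a\cdot(h-\mu)^r=0\text{ for some }r\}.
\]

\begin{proposition}\label{peirce}
We have $A[\lambda,\mu]=e_\lambda Ae_\mu$. This space is $A(\lambda-\mu)\cdot e_\mu$ if $\lambda-\mu\in\ZZ$, and is zero otherwise.
\end{proposition}

\begin{proof}
Let $M$ be exhaustive. An element $a\in A[\lambda,\mu]$ maps $M$ into $M[\lambda]$, and it kills $M[\nu]$ for $\nu\ne\mu$, since $h-\mu$ is invertible there. Hence $a=e_\lambda ae_\mu$ by Lemma \ref{faithful}.

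Conversely, if $e_\mu\ne0$, then $\mu\in\Gamma_n$ for some $n$. By Lemma \ref{spectrum}(3), $\varphi_n(h)$ kills $M[\mu]$, and therefore so does $(h-\mu)^r$ with $r=\deg\varphi_n$. As $r$ does not depend on $M$, we get $(h-\mu)^re_\mu=e_\mu(h-\mu)^r=0$. The same applies to $e_\lambda$, so $e_\lambda Ae_\mu\subset A[\lambda,\mu]$. The last assertion follows from the first relation in (\ref{rules}).
\end{proof}

\begin{theorem}\label{dense}
Let $A$ be a weakly quasi-finite algebra with a Hamiltonian. Then the regular bimodule is degreewise dense in $A$: for each $d$, the space $\sum_\mu A[\mu+d,\mu]$ is dense in $A(d)$.
\end{theorem}

\begin{proof}
We have $1_n=\sum_{\mu\in\Omega_n}e_\mu\cdot1_n$. Hence any $a\in A(d)$ is congruent modulo $\I_n(d)$ to $\sum_{\mu\in\Omega_n}ae_\mu$, and $ae_\mu\in A[\mu+d,\mu]$.
\end{proof}

\section{Exhaustive modules}

We now describe the category of exhaustive modules in terms of a finite sum of spectral idempotents.

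\subsection{The associated algebras as corners}\label{ss:corner}

Fix $n\in\NN$ and put $e=\sum_{\lambda\in\Gamma_n}e_\lambda$. By Proposition \ref{peirce} and (\ref{rules}), the algebra, the bimodule and the functor introduced in \cite{MNT} take the following form:
\begin{gather*}
  A_n=\sum_{\lambda,\mu\in\Gamma_n}A[\lambda,\mu]=eAe,\qquad
  \Prm_n=\sum_{\lambda\in\Gamma_\infty,\ \mu\in\Gamma_n}A[\lambda,\mu]=Ae,\\
  \Erm_n(M)=\sum_{\lambda\in\Gamma_n}M[\lambda]=eM.
\end{gather*}
In particular $A_n$ is an algebra with unity $e$, and $\Prm_n$ is an $(A,A_n)$-bimodule.

\begin{proposition}\label{finite}
The left $A$-module $\Prm_n$ is exhaustive. If $A$ is quasi-finite, then $A_n$ is finite-dimensional.
\end{proposition}

\begin{proof}
We have $\I_n\cdot e_\mu=0$ for $\mu\in\Gamma_n$. Hence $Ae$ is a quotient of $\Q_n$, and each of the finitely many nonzero summands $A(\lambda-\mu)\cdot e_\mu$ of $A_n$ is a quotient of $\Q_n(\lambda-\mu)$.
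\end{proof}

\subsection{Equivalence of categories}

\begin{theorem}\label{equiv}
Let $A$ be a weakly quasi-finite algebra with a Hamiltonian, and let $n\geq g$. Then $\Erm_n$ is an equivalence from the category of exhaustive left $A$-modules to the category of left $A_n$-modules, with quasi-inverse $\Prm_n\otimes_{A_n}-$.
\end{theorem}

\begin{proof}
Let $X$ be a left $eAe$-module. The module $Ae\otimes_{eAe}X$ is exhaustive, being a quotient of a direct sum of copies of $Ae$. The decomposition $Ae=eAe\oplus(1-e)Ae$ of right $eAe$-modules shows that $x\mapsto e\otimes x$ is a natural isomorphism $X\to e(Ae\otimes_{eAe}X)$.

Let $M$ be exhaustive, and let $\varepsilon:Ae\otimes_{eAe}eM\to M$ be the natural map given by the action. By the preceding paragraph with $X=eM$, the map $\Erm_n(\varepsilon)$ is bijective. Since multiplication by an idempotent is an exact functor, $e$ kills $\Ker\varepsilon$ and $\Coker\varepsilon$. These modules are exhaustive and $\Gamma_g\subset\Gamma_n$, so both vanish by Lemma \ref{spectrum}(2).
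\end{proof}

\begin{note}
The arguments for Lemma \ref{spectrum} and Theorem \ref{equiv} are those of \cite{MNT}, the second being the usual Morita argument for an idempotent. The idempotents also occur there, as a product of the analysis of the spaces $A[\lambda,\mu]$, and they are the starting point of \cite{GZ}. Constructing them first saves the comparison of the simultaneous eigenspaces of the various $\Q_n$.
\end{note}

\part{Zhu's finiteness condition and the Borcherds identity}

\section{Vertex operator algebras and the spaces $\Crm_N(V)$}

In this section we pass from $\Crm_2(V)$ to $\Crm_N(V)$, one step at a time.

\subsection{Vertex operator algebras}

Let $V=\bigoplus_{s\in\ZZ}V[s]$ be a vertex operator algebra with products $u_{(r)}v$, vacuum vector $\vac$ and conformal vector $\omega$ (see \cite{LL}). We write $\Delta(u)=s$ for $u\in V[s]$. The weights are bounded from below, but may be negative, and $V[0]$ need not be one-dimensional. For homogeneous $u$ and $v$, the vector $u_{(r)}v$ has weight $\Delta(u)+\Delta(v)-r-1$. The \emph{Borcherds identity} reads
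\begin{equation}\label{borcherds}
\begin{split}
  &\sum_{i\geq0}\binom pi(u_{(r+i)}v)_{(p+q-i)}w\\
  &\quad=\sum_{i\geq0}(-1)^i\binom ri
  \Bigl(u_{(p+r-i)}(v_{(q+i)}w)-(-1)^rv_{(q+r-i)}(u_{(p+i)}w)\Bigr)
\end{split}
\end{equation}
for $u,v,w\in V$ and $p,q,r\in\ZZ$. With $Tu=u_{(-2)}\vac$, its case $v=\vac$, $q=0$, $r=-2$ is
\begin{equation}\label{translation}
  (Tu)_{(p)}=-p\,u_{(p-1)}.
\end{equation}
The conformal vector has weight $2$ and satisfies $\omega_{(0)}u=Tu$ and $\omega_{(1)}u=\Delta(u)u$.

For $N\geq2$, let $\Crm_N=\Crm_N(V)$ be the span of all $u_{(-N)}v$. It is a graded subspace, and $\Crm_{N+1}\subset\Crm_N$ by (\ref{translation}). Thus $u_{(r)}v\in\Crm_N$ for every $r\leq-N$.

\subsection{The successive quotients}\label{ss:square}

\begin{lemma}\label{key}
Let $N\geq2$ and $u,v,w\in V$. Then both $u_{(-N)}(v_{(-N)}w)$ and $(u_{(-N)}v)_{(-N)}w$ belong to $\Crm_{N+1}$.
\end{lemma}

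\begin{proof}
In (\ref{borcherds}), take $p\in\{-1,0\}$, $q=-N$ and $r=-N-p$, so that $r\leq-1$. The outer operators on the right-hand side are $u_{(-N-i)}$ and $v_{(-N+r-i)}$. All of them map $V$ into $\Crm_{N+1}$, apart from the first with $i=0$. Therefore
\[
  u_{(-N)}(v_{(-N)}w)\equiv\sum_{i\geq0}\binom pi(u_{(-N-p+i)}v)_{(-N+p-i)}w
  \pmod{\Crm_{N+1}}.
\]
For $p=-1$, every term of the sum lies in $\Crm_{N+1}$. This proves the first assertion. For $p=0$, the sum is $(u_{(-N)}v)_{(-N)}w$, so the second follows from the first.
\end{proof}

\begin{proposition}\label{square}
For $N\geq2$, the product $u_{(-N)}v$ induces a surjective linear map
\[
  V/\Crm_N\otimes V/\Crm_N\longrightarrow\Crm_N/\Crm_{N+1}.
\]
Consequently, if $c_2=\dim V/\Crm_2$ is finite, then so is $c_N=\dim V/\Crm_N$, and $c_N+1\leq(c_2+1)^{2^{N-2}}$.
\end{proposition}

\begin{proof}
The map $V\otimes V\to\Crm_N/\Crm_{N+1}$ is onto by the definition of $\Crm_N$, and it kills $V\otimes\Crm_N$ and $\Crm_N\otimes V$ by Lemma \ref{key}. Hence $c_{N+1}\leq c_N+c_N^2$, and so $c_{N+1}+1\leq(c_N+1)^2$.
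\end{proof}

\begin{note}
The first assertion of Lemma \ref{key} is \cite[Lemma 3.3]{Li}, and the relation for a repeated mode behind it goes back to \cite[Lemma 7]{GN}. The finiteness of $c_N$ is the theorem of \cite{GN} and \cite{Li} mentioned in the introduction. We have not found the surjection of Proposition \ref{square} in the literature.
\end{note}

\section{Current algebras}

After recalling the current algebra and its formal properties, we bound each of its spaces $\Q_n(d)$ by one of the spaces $V/\Crm_N$.

\subsection{The current algebra and its modules}

We follow the construction of \cite{FZ} and \cite{MNT}. Let $\ggm$ be the quotient of $V\otimes\KK[t,t^{-1}]$ by the span of the elements $Tu\otimes t^p+p\,u\otimes t^{p-1}$. It is a Lie algebra (\cite{Bor}) under
\[
  [u\otimes t^p,v\otimes t^q]=\sum_{i\geq0}\binom pi(u_{(i)}v)\otimes t^{p+q-i}.
\]
For homogeneous $u$, let $J_m(u)$ be the class of $u\otimes t^{m+\Delta(u)-1}$; extend $J_m$ linearly and give its values degree $-m$. Let $\UEA$ be the enveloping algebra of $\ggm$ modulo the relation $J_0(\vac)=1$, and topologize $\UEA(d)$ by the subspaces
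\[
  \IEA_n(d)=\sum_{k>n}\UEA(d+k)\cdot\UEA(-k).
\]
These satisfy the inclusions (\ref{ideals}), so the product is continuous and extends to the sum $\hat\UEA$ of the completions of the $\UEA(d)$. The \emph{current algebra} $\UU$ is the quotient of $\hat\UEA$ by the degreewise closure of the ideal generated by the relations
\begin{equation}\label{relation}
\begin{split}
  &\sum_{i\geq0}\binom{k+\Delta(u)-1}{i}J_{k+m+r}(u_{(r+i)}v)\\
  &\quad=\sum_{i\geq0}(-1)^i\binom ri
  \Bigl(J_{k+r-i}(u)J_{m+i}(v)-(-1)^rJ_{m+r-i}(v)J_{k+i}(u)\Bigr),
\end{split}
\end{equation}
where $u,v$ are homogeneous and $k,m,r\in\ZZ$. This is (\ref{borcherds}) written in terms of the $J_m$. From here on, $\I_n$ and $\Q_n$ refer to $A=\UU$.

\begin{lemma}\label{formal}
The algebra $\UU$ is compatible degreewise complete, and $J_0(\omega)$ is a Hamiltonian. The natural map $\UEA\to\Q_n$ is onto for every $n$.
\end{lemma}

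\begin{proof}
The quotient of a complete metrizable abelian group by a closed subgroup is separated and complete (\cite[Chapter IX, \S3]{Bou}), and this applies to $\UU(d)$. By construction, the image of $\UEA(d)$ in $\UU(d)$ is dense, and the closures of the images of the $\IEA_n(d)$ are a basis of open neighborhoods of zero. By density and continuity of the product, these closures are the $\I_n(d)$. This proves the first and the last assertions.

The case $u=\omega$, $k=r=0$ of (\ref{relation}) gives
\[
  [J_0(\omega),J_m(v)]=J_m(Tv)+\Delta(v)J_m(v)=-mJ_m(v).
\]
By density, $[J_0(\omega),-]$ is multiplication by $d$ on $\UU(d)$. Hence $J_0(\omega)$ is a Hamiltonian.
\end{proof}

An \emph{exhaustive $V$-module} is a vector space $M$ with operators $J_m(u)$, linear in $u\in V$, subject to the following conditions. For each $w\in M$ there is an $n$ such that $J_{m_1}(u_1)\cdots J_{m_l}(u_l)w=0$ whenever $m_1+\cdots+m_l>n$; the operator $J_m(\vac)$ is $\delta_{m,0}$; and (\ref{relation}) holds on every vector.

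\begin{lemma}\label{modules}
Restriction to the elements $J_m(u)$ identifies the category of exhaustive left $\UU$-modules with the category of exhaustive $V$-modules.
\end{lemma}

\begin{proof}
An exhaustive $\UU$-module clearly restricts to an exhaustive $V$-module. Conversely, let $M$ be an exhaustive $V$-module. The commutator formula and (\ref{translation}) are special cases of the Borcherds identity, so $\ggm$ acts on $M$, and hence so does $\UEA$. Each $w\in M$ is killed by all the $\IEA_n(d)$ for some fixed $n$. Thus $a\mapsto a\cdot w$ is continuous on $\UEA(d)$ when $M$ is discrete, and the action extends uniquely by continuity to $\hat\UEA$. The relations (\ref{relation}) hold on $M$, and the annihilator of $M$ is closed in each degree. So the action factors through $\UU$, and $\I_n\cdot w=0$. By density, a linear map commuting with all $J_m(u)$ commutes with $\UU$.
\end{proof}

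\subsection{The canonical quotient modules}\label{ss:bound}

Fix $n\in\NN$. For $d\in\ZZ$, define
\[
  \pi_d:V\to\Q_n(d),\qquad\pi_d(v)=J_{-d}(v)\cdot1_n,
\]
and for homogeneous $u,v$ consider the finite sum
\[
  u\circ_rv=\sum_{i\geq0}\binom{\Delta(u)+n}{i}u_{(r+i)}v.
\]
It equals $u_{(r)}v$ plus vectors of lower weight.

Take $k=n+1$ and $r=-n-d-m-1$ in (\ref{relation}), and apply both sides to $1_n$. Since $J_s(x)\cdot1_n=0$ for all $x\in V$ and $s>n$, we are left with
\begin{equation}\label{third}
  \pi_d(u\circ_rv)=\sum_{0\leq i\leq n-m}(-1)^i\binom riJ_{-d-m-i}(u)J_{m+i}(v)\cdot1_n.
\end{equation}
This formula controls both the image and the kernel of $\pi_d$.

\begin{lemma}\label{onto}
The map $\pi_d$ is surjective for every $d$.
\end{lemma}

\begin{proof}
The vector $J_{-d-m}(u)J_m(v)\cdot1_n$ vanishes for $m>n$. For $m\leq n$, it is the term $i=0$ of (\ref{third}), and the other terms have the same form with larger $m$. By descending induction on $m$, it lies in $\pi_d(V)$ for all $m$. Hence $\bigoplus_d\pi_d(V)$ is a $\UEA$-submodule of $\Q_n$. It contains $1_n=\pi_0(\vac)$, so it is all of $\Q_n$ by Lemma \ref{formal}.
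\end{proof}

\begin{proposition}\label{bound}
For $d\geq-n$, we have $\dim\Q_n(d)\leq\dim V/\Crm_{2n+d+2}$.
\end{proposition}

\begin{proof}
Put $N=2n+d+2\geq2$. For $m=n+1$ we have $r=-N$, and the sum in (\ref{third}) is empty. Thus $u\circ_{-N}v\in\Ker\pi_d$.

Let $W$ be a graded complement of $\Crm_N$ in $V$. We show that $V[s]\subset W+\Ker\pi_d$ by induction on $s$, which can start because $V[s]=0$ for $s\ll0$. The space $V[s]$ is spanned by $W\cap V[s]$ and the vectors $u_{(-N)}v$ of weight $s$ with $u,v$ homogeneous. Each of the latter differs from $u\circ_{-N}v$ by vectors of lower weight, which completes the induction. By Lemma \ref{onto}, $\Q_n(d)=\pi_d(W)$.
\end{proof}

\begin{note}
The ideas of this subsection are known. The sums $u\circ_rv$ are those used in \cite{Zhu}, \cite{DLM} and \cite{DJ}. Lemma \ref{onto} is a form of the standard fact that a cyclic module is spanned by single modes applied to its generator (\cite[Proposition 4.5.6]{LL}, \cite[Subsection 6.4]{MNT}). The induction on the weight goes back to Zhu; see also \cite[Lemma 3]{GN}, \cite[Theorem 2.5]{Miy} and \cite[Lemma 3.10]{WY}.
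\end{note}

\subsection{Quasi-finiteness and its consequence}

The main theorem now follows by putting the two estimates together.

\begin{theorem}\label{main}
Let $V$ be a vertex operator algebra for which $c_2=\dim V/\Crm_2(V)$ is finite. Then its current algebra $\UU$ is quasi-finite. More precisely, $\Q_n(d)=0$ for $d<-n$, and
\[
  \dim\Q_n(d)<(c_2+1)^{2^{2n+d}}\qquad(d\geq-n).
\]
\end{theorem}

\begin{proof}
Combine Lemma \ref{formal} with Propositions \ref{bound} and \ref{square}.
\end{proof}

Part I therefore applies to $A=\UU$ and $h=J_0(\omega)$. Let $g$ be the number of Subsection \ref{ss:spectrum}, and $\UU_n$ the algebra of Subsection \ref{ss:corner}.

\begin{corollary}\label{final}
Suppose that $V$ satisfies Zhu's finiteness condition. Then every $\UU_n$ is finite-dimensional. For $n\geq g$, the functor $\Erm_n$ is an equivalence from the category of exhaustive $V$-modules to the category of left $\UU_n$-modules, with quasi-inverse $\Prm_n\otimes_{\UU_n}-$.
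\end{corollary}

\begin{proof}
By Theorem \ref{main}, this follows from Proposition \ref{finite}, Theorem \ref{equiv} and Lemma \ref{modules}.
\end{proof}

\begin{thebibliography}{MNT}

\bibitem[Bor]{Bor}
R.~E. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, Proc. Nat. Acad. Sci. U.S.A. \textbf{83} (1986), 3068--3071.

\bibitem[Bou]{Bou}
N. Bourbaki, \emph{General Topology, Chapters 5--10}, Springer, 1989.

\bibitem[Bu]{Bu}
G. Buhl, A spanning set for VOA modules, J. Algebra \textbf{254} (2002), 125--151.

\bibitem[DJ]{DJ}
C. Dong and C. Jiang, Bimodules associated to vertex operator algebras, Math. Z. \textbf{259} (2008), 799--826.

\bibitem[DLM]{DLM}
C. Dong, H. Li and G. Mason, Vertex operator algebras and associative algebras, J. Algebra \textbf{206} (1998), 67--96.

\bibitem[FZ]{FZ}
I.~B. Frenkel and Y. Zhu, Vertex operator algebras associated to representations of affine and Virasoro algebras, Duke Math. J. \textbf{66} (1992), 123--168.

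\bibitem[GN]{GN}
M.~R. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite W-algebras, Comm. Math. Phys. \textbf{238} (2003), 305--331; arXiv:hep-th/0009235.

\bibitem[GK]{GK}
A. Gibney and D. Krashen, On Zhu's algebra and the rationality of vertex operator algebras, arXiv:2612.49573.

\bibitem[GZ]{GZ}
B. Gui and H. Zhang, Pseudotraces on almost unital and finite-dimensional algebras, arXiv:2508.00431.

\bibitem[Han]{Han}
J. Han, Bimodules and universal enveloping algebras associated to VOAs, Israel J. Math. \textbf{247} (2022), 905--922.

\bibitem[HS]{HS}
J. Han and Y. Shen, Twisted regularity and cofiniteness for vertex operator algebras, arXiv:2612.38418.

\bibitem[He]{He}
X. He, Higher level Zhu algebras are subquotients of universal enveloping algebras, arXiv:1712.05671.

\bibitem[LL]{LL}
J. Lepowsky and H. Li, \emph{Introduction to Vertex Operator Algebras and Their Representations}, Progr. Math. \textbf{227}, Birkh\"auser, 2004.

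\bibitem[Li]{Li}
H. Li, Abelianizing vertex algebras, Comm. Math. Phys. \textbf{259} (2005), 391--411; arXiv:math/0409140.

\bibitem[MNT]{MNT}
A. Matsuo, K. Nagatomo and A. Tsuchiya, Quasi-finite algebras graded by Hamiltonian and vertex operator algebras, in \emph{Moonshine: The First Quarter Century and Beyond}, London Math. Soc. Lecture Note Ser. \textbf{372}, Cambridge Univ. Press, 2010, 282--329; arXiv:math/0505071.

\bibitem[Miy]{Miy}
M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, Duke Math. J. \textbf{122} (2004), 51--91; arXiv:math/0209101.

\bibitem[WY]{WY}
H. Wang and J. Yang, Equivalence between rationality and modular invariance under $C_2$-cofiniteness, arXiv:2610.36565.

\bibitem[Zhu]{Zhu}
Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
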